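\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Welf}{\mathrm{Welfare}}
\newcommand{\Opt}{\textsc{Opt}}

\begin{document}

\title{Wait, Then Buy: A Short Welfare Proof for the Marshallian Match}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Marshallian Match is a descending-price mechanism for matching people with one another.
  Bowers and Waggoner showed that, with nonnegative values and a rebate, its equilibria obtain $1/8$ of the optimal welfare on graphs, with or without inspection costs, and $1/(2k^2)$ on hypergraphs with groups of size at most $k$.
  We derive all three guarantees from one lemma and one sum.
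  The idea is to let a deviating agent bid nothing until she is ready to pay the whole price herself, as in a Dutch auction.
  The argument no longer depends on the rebate.
  It improves the constants to $1/7$ and $1/(2k^2-k+1)$, and it proves the conjecture that the mechanism without a rebate also has constant price of anarchy.
\end{abstract}

\section{Introduction}
Welfare in a Dutch auction is easy to bound.
Either a bidder can buy at a fixed fraction of her value, in which case she has a profitable strategy, or the item sells for more than that, in which case revenue is high.
Matching people with one another looks harder, because a partner's bid can pull an agent into a match that she did not choose.
We show that the Dutch auction argument nevertheless applies with almost no change.

\paragraph{The Marshallian Match.}
In this mechanism, due to \citet{ww}, agents bid on the groups they might join while a common price falls.
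A group forms once its members' bids cover the price.
\citet{bw} studied the version that refunds half of the price to the members, which on graphs is the \emph{$1/4$-rebate} Marshallian Match.
Their main theorem bounds its price of anarchy, the worst ratio of equilibrium welfare to optimal welfare, in three settings.

\subsection{Our results}
We reprove that theorem with slightly better constants.

\begin{theorem*}
  Let values be nonnegative and types arbitrarily correlated.
  When half of the price is refunded, the Bayes-Nash price of anarchy of the Marshallian Match is at least
  \begin{enumerate}
    \item $1/7>1/8$ on general graphs;
    \item $1/(2k^2-k+1)\ge 1/(2k^2)$ on hypergraphs with groups of size at most $k$;
    \item $1/7>1/8$ on general graphs with inspection costs.
  \end{enumerate}
\end{theorem*}

These are special cases of Theorem~\ref{thm:main}, which allows inspection on hypergraphs and any refund short of the full price.
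With no refund it gives $1/5$ on graphs, confirming a conjecture of \citet{bw}.

\paragraph{Proof ingredients.}
In the original proof, a deviating agent keeps truthful bids standing on her groups.
Those bids can combine with a partner's to match her early, to a group she hardly values.
The proof must guarantee her utility in that event too, and it relies on the rebate to do so.

Our deviator keeps her bids at zero.
When a group reaches her target price, she bids that entire price.
Until then she has only lowered her bids, so nobody can pull her away unless she is matched that early in equilibrium as well, and revenue already pays for that event.
What remains is the Dutch auction dichotomy.
The size of the groups and of the rebate affect only the arithmetic.

Inspection costs are handled once, at the start, by replacing each cost with a random fee of the same mean.
After that, the lemma is a statement about a single realization of the game, and no second notion of utility is needed.
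The five lemmas and three summations of the original become one of each.
The complete proof is Section~\ref{sec:proof}, and it invokes no outside result.

\subsection{Related work}
The closest work is \citet{bw}, whose proof is the only earlier one we know.
We keep its outline: compare the equilibrium run with a run in which one agent deviates, and charge blocked groups to revenue.
That outline is the smoothness method, surveyed by \citet{rst}.
Bidding a fixed multiple of one's own value is the standard way to handle correlated types in first-price auctions \citep{lb,syrgkanis}.

The treatment of inspection is due to \citet{kww}, building on \citet{weitzman}.
Strike prices, covered call values, and the identity behind our fees are all theirs, as is the idea of inspecting just when one is ready to buy in a Dutch auction.
Our contribution is to notice that such a buyer, with no standing bids, suffices to analyze the Marshallian Match.
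\citet{nested} study the related algorithmic problem of matching with inspections at both ends of an edge.

\section{Preliminaries}\label{sec:prelim}
There are finitely many agents and a family of feasible \emph{groups}, each with at most $k$ members.
A graph is the case in which all groups are pairs and $k=2$.
A \emph{matching} is a set of disjoint groups.
Agent $i$ has a value $v_{iS}\ge0$, of finite expectation, for each group $S\ni i$.
Types are drawn from an arbitrary joint distribution, and each agent sees only her own.

With \emph{known values}, the type of $i$ is her list of values.
With \emph{inspection}, it lists for each $S\ni i$ a cost $r_{iS}\ge0$ and a distribution $D_{iS}$ whose mean is at least $r_{iS}$.
Given the types, the values $v_{iS}\sim D_{iS}$ are independent.
Nobody sees $v_{iS}$ until $i$ pays $r_{iS}$ to inspect $S$, which takes no time.
If she joins a group that she has not inspected, she must inspect it then.

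\subsection{The Marshallian Match}
Fix a refund fraction $\rho\in[0,1)$.
The mechanism of \citet{bw} has $\rho=1/2$.
A price falls continuously from $\infty$ to $0$.
Each agent holds a nonnegative bid on each of her groups and may revise it at any time.
She cannot see the bids or inspections of others.
It will not matter whether she is told about their matches.

A group is \emph{available} while all its members are unmatched.
An available group $S$ \emph{clears} as soon as its bids sum to at least the current price $p$, with ties resolved by a fixed priority order.
Its members are then matched.
Each pays her bid and receives a rebate of $\rho p/|S|$.
Thus each rebate is at least $\rho p/k$, and the mechanism keeps at least $(1-\rho)p$.\footnote{We use only these two bounds. They also hold if the rebate is computed from the sum of the bids when that sum exceeds $p$.}

With inspection, we make explicit a convention that \citet[Lemma~4]{bw} use implicitly: \emph{an agent can buy what she has just inspected}.
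That is, a request to inspect an unavailable group is void and free, and if an agent follows an inspection by at once bidding the current price, the group clears before anything else happens.
Example~\ref{ex:blind} shows that the guarantee cannot do without such a rule.

\subsection{Notation and welfare}
Under a strategy profile $b$, the utility $u_i(b)$ is $i$'s value for the group she joins (zero if none), minus her inspection costs and her net payment.
Let $R(b)$ be the mechanism's revenue after rebates, and let
\[ \Welf(b)=\E\Big[\sum_i u_i(b)+R(b)\Big]. \]
The profile is a \emph{Bayes-Nash equilibrium} if $\E u_i(b)\ge\E u_i(b_i',b_{-i})$ for every agent $i$ and strategy $b_i'$.
The benchmark $\Welf(\Opt)$ is the supremum of expected value minus inspection costs over all \emph{planners}.
A planner knows the types, inspects adaptively, and chooses a matching; it too must pay for the inspections of every group it forms.

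\section{The Proof for Nonnegative Values}\label{sec:proof}

\paragraph{Repricing inspections.}
Let the \emph{strike price} $\sigma_{iS}\in[0,\infty]$ be the least solution of
\[ \E_{v\sim D_{iS}}(v-\sigma_{iS})^+=r_{iS}, \]
which exists because the left side falls continuously from the mean of $D_{iS}$ to zero.
Let $\kappa_{iS}=\min\{v_{iS},\sigma_{iS}\}\ge0$.

From now on, charge an inspection the \emph{fee} $(v_{iS}-\sigma_{iS})^+$ in place of $r_{iS}$.
Given the types, whether $i$ inspects $S$ is independent of $v_{iS}$.
So this changes no expected payoff, under any strategy profile or any planner.
Now the value of a group minus its fee is exactly $\kappa_{iS}$, and all other fees are nonnegative.
Hence, in every realization,
\begin{equation}\label{eq:planner}
  \text{a planner that chooses the matching $M$ earns at most } \sum_{S\in M}\sum_{i\in S}\kappa_{iS}.
\end{equation}
With known values, put $\sigma_{iS}=\kappa_{iS}=v_{iS}$ and ignore all mention of inspections and fees.

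\paragraph{The deviation and the lemma.}
Set
\[ C=1+\frac{k(k-\rho)}{1-\rho},\qquad \alpha=\frac{k^2}{(1-\rho)\,C},\qquad\text{so that}\qquad 1-\alpha+\frac{\alpha\rho}{k}=\frac1C. \]
The deviation $b_i'$ starts with all bids at zero and treats each group $S\ni i$ as follows.
\begin{quote}
  When the price reaches $\alpha\sigma_{iS}$, inspect $S$.
  When it reaches $\alpha\kappa_{iS}$, \emph{claim} $S$ by raising the bid on it to that price.
\end{quote}
Inspections due at the same price are made one at a time, each followed by its claim if that is also due.
This strategy uses only $i$'s own information.
Since the other bids are nonnegative, no group stays available past the price at which it is claimed.

Fix a profile $b$ and a realization of all types, values, and private randomness.
Write $u_i'=u_i(b_i',b_{-i})$.
Let $P_j$ be the price at which $j$ is matched under $b$, or zero if she is unmatched.

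\begin{lemma}\label{lem:main}
  For every agent $i$ we have $u_i'\ge0$, and for every group $S\ni i$,
  \[ \kappa_{iS}\le C\,u_i'+\frac1\alpha\sum_{j\in S}P_j. \]
\end{lemma}
\begin{proof}
  Under $b_i'$, the only positive fee that $i$ can pay is for the group she joins.
  Indeed, if a scheduled inspection of $T$ reveals $v_{iT}>\sigma_{iT}$, then $\kappa_{iT}=\sigma_{iT}$, so she claims $T$ at once and gets it.
  Her utility is therefore zero if she is unmatched, at least $\kappa_{iT}$ if she joins $T$ without claiming it, and at least
  \begin{equation}\label{eq:claim}
    \kappa_{iT}-\alpha\kappa_{iT}+\frac{\rho}{k}\,\alpha\kappa_{iT}=\frac{\kappa_{iT}}{C}
  \end{equation}
  if she joins $T$ by claiming it.
  In particular, $u_i'\ge0$.

  Let $x=\alpha\kappa_{iS}$.
  If $P_j\ge x$ for some $j\in S$, there is nothing more to prove.
  Otherwise $S$ stays available past price $x$ under $b$, and so no group containing $i$ clears by then.
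  Lowering $i$'s bids on these groups to zero is invisible to the others and does not affect which groups clear.
  Thus, down to price $x$, the clearings under $b$ and $(b_i',b_{-i})$ can first differ only when a group $T$ claimed by $i$ clears.
  They must differ, since otherwise $S$ would stay available after $i$ claims it at price $x$.
  So $i$ joins some $T$ by claiming it at a price $\alpha\kappa_{iT}\ge x$, and \eqref{eq:claim} gives $Cu_i'\ge\kappa_{iT}\ge\kappa_{iS}$.
\end{proof}

\begin{theorem}\label{thm:main}
  With known values or with inspection, every Bayes-Nash equilibrium $b$ of the Marshallian Match satisfies $\Welf(\Opt)\le C\cdot\Welf(b)$.
\end{theorem}
\begin{proof}
  A group that clears at price $p$ adds at most $kp$ to $\sum_jP_j$ and at least $(1-\rho)p$ to revenue.
  So $\sum_jP_j\le kR(b)/(1-\rho)$.
  For any matching $M$, summing Lemma~\ref{lem:main} gives
  \[
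    \sum_{S\in M}\sum_{i\in S}\kappa_{iS}
    \;\le\; C\sum_iu_i'+\frac k\alpha\sum_jP_j
    \;\le\; C\Big(\sum_iu_i'+R(b)\Big).
  \]
  By \eqref{eq:planner}, the right side bounds the earnings of every planner.
  Take expectations and use the equilibrium condition $\E u_i'\le\E u_i(b)$.
\end{proof}

For $\rho=1/2$ we have $C=2k^2-k+1$, which is $7$ on graphs.
This proves all three parts of the theorem in the introduction.
For $\rho=0$ we have $C=k^2+1$, which is $5$ on graphs.

\section{Discussion: Limits of the Guarantee}
The two examples here play no part in the proof.
The first shows that the factor $k^2$ is real.
\citet{bw} asked whether their bound could be improved to $\Omega(1/k)$, and the answer is no.

\begin{example}[The price of anarchy is at most $1/k^2$]\label{ex:grid}
  Arrange $k^2$ agents with known values in a square grid, where $k\ge2$.
  Each row is a group worth $1$ to each member.
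  Pick two agents $a,a'$ in the same row.
  Add the column $T$ of $a$ and the group $T'=(T\setminus\{a\})\cup\{a'\}$.
  These are worth $1$ to $a$ and $a'$ respectively, and $0$ to their other members.

  Let $q=1/(1-\rho/k)$.
  Suppose $a$ bids $q$ on $T$, $a'$ bids $q$ on $T'$, and all other bids are zero.
  One of $T,T'$ clears at price $q$ and blocks every other group.
  Welfare is $1$, while the rows would give $k^2$.

  This profile is an equilibrium.
  All utilities in it are nonnegative.
  After any unilateral deviation one of the two bids remains, so the deviator is matched at a price of at least $q$ or not at all.
  If she is the only bidder on her group, her net payment is at least $(1-\rho/k)q=1$, and she gains nothing.
  Otherwise she belongs to $T\cap T'$ and joins $T$ or $T'$, where any bid of her own costs more than it adds to her rebate.
\end{example}

The second example, adapted from the one that \citet{kww} give against simultaneous auctions, explains the inspection convention of Section~\ref{sec:prelim}.

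\begin{example}[Paying to inspect departed partners]\label{ex:blind}
  Suppose instead that agents learn nothing about the market until they are matched, and pay for inspections even when the partner has left.
  Take a star with $n$ leaves, whose center has value and cost zero on every edge.
  Fix $0<\varepsilon<s<1$.
  Each leaf has inspection cost $(1-s)\varepsilon$, and her value is $1$ with probability $1-e^{-\varepsilon}$ and $0$ otherwise.
  A planner can inspect until it finds a $1$.
  Its welfare tends to $s$ as $n\to\infty$ and then $\varepsilon\to0$.

  Now take any strategy profile and condition on the agents' private randomness.
  Each leaf has then decided whether she will inspect if she remains unmatched.
  Say $N$ of them will, and let $y=N\varepsilon$.
  All $N$ pay, and the chance that one of them has value $1$ is $1-e^{-y}$.
  Any other leaf is matched independently of her value, so those leaves together contribute at most $\varepsilon$.
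  Welfare is at most
  \[ 1-e^{-y}-(1-s)y+\varepsilon\;\le\; s+(1-s)\ln(1-s)+\varepsilon\;\le\; s^2+\varepsilon. \]
  As $s$ can be arbitrarily small, no constant fraction of the optimum can be guaranteed, even outside equilibrium.
\end{example}

\section{Conclusion and Future Work}
With nonnegative bids, the Marshallian Match lets any agent buy any of her available groups at the current price, and it keeps a fixed share of that price.
These two features drive its welfare guarantee.
Without a rebate, the price of anarchy lies between $1/(k^2+1)$ and $1/k^2$.
With the original rebate, a gap of less than a factor of two remains, and it would be interesting to close it.

Negative bids remove the first feature, since a partner can then veto a claim.
Our argument therefore says nothing about the open problem of \citet{bw} on stability and welfare with general values.

\begin{thebibliography}{9}

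\bibitem[Bowers and Waggoner(2022)]{bw}
Robin Bowers and Bo Waggoner.
High-welfare matching markets via descending price.
arXiv:2203.02023, 2022. Conference version in \emph{WINE 2023}, pages 59--76.

\bibitem[Bowers and Waggoner(2024)]{nested}
Robin Bowers and Bo Waggoner.
Matching with nested and bundled Pandora boxes.
arXiv:2406.08711, 2024.

\bibitem[Kleinberg et~al.(2016)]{kww}
Robert Kleinberg, Bo Waggoner, and E.~Glen Weyl.
Descending price optimally coordinates search.
arXiv:1603.07682, 2016.

\bibitem[Lucier and Borodin(2010)]{lb}
Brendan Lucier and Allan Borodin.
Price of anarchy for greedy auctions.
In \emph{SODA}, 2010. arXiv:0909.0892.

\bibitem[Roughgarden et~al.(2017)]{rst}
Tim Roughgarden, Vasilis Syrgkanis, and \'Eva Tardos.
The price of anarchy in auctions.
\emph{Journal of Artificial Intelligence Research}, 59:59--101, 2017.

\bibitem[Syrgkanis(2012)]{syrgkanis}
Vasilis Syrgkanis.
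Bayesian games and the smoothness framework.
arXiv:1203.5155, 2012.

\bibitem[Waggoner and Weyl(2019)]{ww}
Bo Waggoner and E.~Glen Weyl.
Matching markets via descending price.
Working paper, 2019.

\bibitem[Weitzman(1979)]{weitzman}
Martin L. Weitzman.
Optimal search for the best alternative.
\emph{Econometrica}, 47(3):641--654, 1979.

\end{thebibliography}

\end{document}
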